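\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{corollary}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[lem]{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fc}{\mathfrak c}
\newcommand{\bb}{\mathbf b}
\newcommand{\bF}{\mathbf F}
\newcommand{\tp}{\widetilde\psi}
\newcommand{\lx}{\preccurlyeq}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\Var}{\operatorname{Var}}

\title{Sharp Bounds and Asymptotics for the Quantum Variance of Hecke--Maass Cusp Forms on the Vertical Geodesic}
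\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $u_j$ be an even Hecke--Maass cusp form of level one with spectral
parameter $t_j$. Let $\mu_j(\psi)$ be its mass on the vertical geodesic, tested
against $\psi\in C_c^\infty(0,\infty)$, and let $M(\psi)$ be the limit predicted
by Young. For $1\le U\le T$ we prove
\[
 \sum_{\substack{j\ {\rm even}\\T<t_j\le T+U}}
 L(1,\sym^2u_j)|\mu_j(\psi)-M(\psi)|^2\ll_{\psi,\eps}(U+T^{1/5})T^\eps,
\]
improving the bound $T^{1+\eps}$ of Sun and Zhang. For $U\ge T^\theta$ with
$\theta>1/3$, we evaluate this sum with a power-saving error term. It is
asymptotic to $\frac\pi{72}M(\psi)^2U\log^2T$ when $M(\psi)\ne0$, and to an
explicit multiple of $U\log T$ otherwise.
\end{abstract}
\maketitle

\section{Introduction}

Let $\{u_j\}$ be an orthonormal basis of Hecke--Maass cusp forms on
$\mathrm{PSL}_2(\Z)\backslash\mathbb H$, with Laplace eigenvalues $1/4+t_j^2$.
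Lindenstrauss \cite{Lin} and Soundararajan \cite{Sound} proved that the
measures $|u_j|^2\,dx\,dy/y^2$ equidistribute. Their theorem leaves open what
happens on a curve. For a real-valued $\psi\in C_c^\infty(0,\infty)$, put
\[
 \mu_j(\psi)=\int_0^\infty\psi(y)|u_j(iy)|^2\,\frac{dy}y,\qquad
 \tp(z)=\int_0^\infty\psi(y)y^z\,\frac{dy}y,\qquad M(\psi)=\frac6\pi\tp(0).
\]
Odd forms vanish on the imaginary axis. For even forms, Young
\cite[Conjecture~1.1]{Young} made the following prediction.

\begin{conjecture}
As $t_j\to\infty$ along the even forms, $\mu_j(\psi)\to M(\psi)$.
\end{conjecture}

Young proved the analogue for Eisenstein series, and Sun and Zhang
\cite{SZGLH} have treated cusp forms under the generalised Lindel\"of
hypothesis. The typical size of the error is measured by the quantum variance
\[
 \Var_\psi(T,U)=\sum_{\substack{j\ {\rm even}\\T<t_j\le T+U}}
 L_j|\mu_j(\psi)-M(\psi)|^2,\qquad L_j=L(1,\sym^2u_j).
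\]
Its holomorphic counterpart was evaluated by Zenz \cite{Zenz} for weights
$k\asymp K$, and by Sun and Zhang \cite{SZhol} for weights in an interval of
length $K^{9/10}$. For Maass forms, Sun and Zhang \cite{SZ} proved
\begin{equation}\label{eq:SZ}
 \Var_\psi(T,U)\ll_{\psi,\eps}T^{1+\eps}\qquad(1\le U\le T).
\end{equation}
This estimate does not improve as the interval shrinks. Our first result
removes this defect for intervals as short as $T^{1/5}$.

\begin{theorem}\label{thm:A}
For $T\ge2$, $1\le U\le T$, every real-valued $\psi\in C_c^\infty(0,\infty)$
and every $\eps>0$,
\[
 \Var_\psi(T,U)\ll_{\psi,\eps}(U+T^{1/5})T^\eps .
\]
\end{theorem}

Our second result is an asymptotic formula, which is new even for $U=T$.
Write $\gamma_0$ for Euler's constant, and
\[
 I(f)=\frac1{2\pi i}\int_{(1/2)}\zeta(1+z)\zeta(1-z)f(z)\,dz .
\]

\begin{theorem}\label{thm:B}
Fix a real-valued $\psi\in C_c^\infty(0,\infty)$ and $1/3<\theta\le1$. There are
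constants $\delta=\delta(\theta)>0$ and $c_0=c_0(\psi)$ such that, for
$T^\theta\le U\le T$,
\[
 \Var_\psi(T,U)=\int_T^{T+U}(c_2\log^2t+c_1\log t+c_0)\,dt
 +O_{\psi,\theta}(UT^{-\delta}),
\]
where
\[
 c_2=\frac{\tp(0)^2}{2\pi},\qquad
 c_1=\frac{\tp(0)^2}\pi(3\gamma_0-2\log2\pi)
 +\frac1\pi I\bigl((\tp(z)+\tp(-z))^2\bigr).
\]
\end{theorem}

If $M(\psi)=0$, then $c_2=0$ and
\[
 c_1=\frac2{\pi^2}\int_\R|\zeta(1+i\tau)|^2\bigl(\Re\,\tp(i\tau)\bigr)^2\,d\tau .
\]
This is positive unless $\psi(1/y)=-\psi(y)$, in which case every
$\mu_j(\psi)$ is zero. Thus Theorem~\ref{thm:B} determines the order of the
variance for every $\psi$. It also shows that Theorem~\ref{thm:A} is sharp up
to $T^\eps$ for $U\ge T^\theta$, and that, outside the trivial case,
$\mu_j(\psi)-M(\psi)$ is not $O(t_j^{-\eta})$ for any $\eta>1/2$. Young
\cite{Young} asked for an omega result of this kind.

For a fixed smooth function on the surface, the variance over long intervals
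was evaluated by Zhao \cite{Zhao}, following Luo and Sarnak \cite{LS}. The sharp
upper bound was proved by Jung \cite{Jung} for $U\ge T^{1/3}$. It was extended
to $U\ge T^{1/5}$ by Khan and Young \cite{KY} for Eisenstein observables, and by
Wang, Wang and Zhu \cite{WWZ} in general. Theorem~\ref{thm:A} reaches the same
range for the singular observable $\mu_j(\psi)$. Here about $T^{1/2}$ shifted
convolution sums contribute, and one needs square-root cancellation between
the shifts as well. We expect the bound $UT^\eps$ to hold for all $U\ge1$, but
we do not prove this. Nor do we obtain a closed form for $c_0$.

\begin{corollary}
Let $\eta>0$ and $1\le U\le T$. The number of even forms with $T<t_j\le T+U$ and
$|\mu_j(\psi)-M(\psi)|>T^{-\eta}$ is
$O_{\psi,\eps}((U+T^{1/5})T^{2\eta+\eps})$. If $U\ge T^\theta$ with $\theta>0$
fixed, their proportion tends to zero whenever $\eta<\min(1/2,\,2/5+\theta/2)$.
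\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:A} with $L_j\gg T^{-\eps}$. For $U\ge T^\theta$ the
interval contains $\asymp TU$ even forms \cite[Lemma~A.1]{SZ}.
\end{proof}

The corresponding range obtained from \eqref{eq:SZ} is $\eta<\theta/2$.

\medskip
\noindent{\bf Outline of the proofs.}
Starting from the truncation in \cite{SZ}, we approximate $L_j(\mu_j-M)$ by
\[
 \sum_{ab\ne0}w(b+a,b-a)\lambda_j(ab)|b/a|^{it_j},
\]
where $w(s,h)$ does not oscillate and is concentrated on $|sh|\ll T$. We keep
the factor $|b/a|^{it_j}$ inside the test function of the Kuznetsov formula.
The Kloosterman sums then carry the bilinear phase
$(a_1b_2e^v+b_1a_2e^{-v})/c$, where $|v|\ll1/\Delta$ for a spectral window of
length $\Delta$. As in \cite{LS,Jung,KY,WWZ}, we apply Poisson summation in two
variables. There are two ways of choosing them.

The first choice leads to a bilinear form in Farey fractions, which we bound
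by a large sieve argument. This corresponds to the Poisson summation in the
modulus in \cite{KY,WWZ}, and gives the exponent $1/5$. We separate the
variables, for all shifts at once, by the cocycle relation for the theta
multiplier. This step was suggested by Nelson's use of theta functions in
quantum variance problems \cite{Nelson}.

The second choice reproduces the geometric side of the Kuznetsov formula, now at
height $T|v|$. It handles the opposite-sign terms caused by the restriction to
even forms, and gives the exponent $1/3$. The main term comes from the
diagonal, from $|v|$ of size about $1/T$, and from the continuous spectrum.

\medskip
\noindent{\bf Organisation of the paper.}
Section~\ref{sec:prelim} sets up the Kuznetsov formula and the large sieve.
Section~\ref{sec:bessel} evaluates the Bessel integral and defines $w$.
Sections~\ref{sec:farey} and~\ref{sec:recip} contain the two estimates for the
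Kloosterman terms. The main terms are computed in Section~\ref{sec:main}, and
the theorems are deduced in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $T$ is large, $\kappa>0$ is small and fixed, and $X$ is a parameter
with $T^{\kappa/2}\le X\le T^\kappa$. Implied constants may depend on
$\psi,\theta,\kappa,\eps$. We write $A\lx B$ if $A\ll X^CB$ for an absolute
constant $C$. This notation absorbs logarithms and divisor functions. A quantity
is \emph{negligible} if it is $O(T^{-A})$ for every $A$. A family of functions
is \emph{tame} if it is supported in a fixed compact set and each derivative is
uniformly bounded. We fix an even smooth $\chi:\R\to[0,1]$, equal to $1$ on
$[-1,1]$ and supported in $[-2,2]$.

Unless otherwise indicated, $j$ runs over forms of both parities, and
$\lambda_j(-n)=\pm\lambda_j(n)$ according to the parity. Put
$\tau_{it}(n)=\sum_{d_1d_2=|n|}(d_1/d_2)^{it}$. We use the standard bounds
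\cite{HL,Iw}
\begin{equation}\label{eq:RS}
 L_j^{\pm1}\ll t_j^\eps,\qquad \sum_{n\le N}\lambda_j(n)^2\ll N(Nt_j)^\eps .
\end{equation}

\subsection{The Kuznetsov formula}
We describe a point $(a,b)\in\Z^2$ also by
\[
 s=b+a,\qquad h=b-a,
\]
so that sums over $(s,h)$ are subject to $s\equiv h\pmod2$. The
\emph{reflection} $a\mapsto-a$ interchanges $s$ and $h$. For a function $w$ of
$(s,h)$, put
\[
 \cS_j(w)=\sum_{ab\ne0}w(s,h)\lambda_j(ab)|b/a|^{it_j},\qquad
 \cS_t(w)=\sum_{ab\ne0}w(s,h)\tau_{it}(ab)|b/a|^{it}.
\]

Let $q\mid16$. The group $\Gamma_0(q)$ has no exceptional eigenvalues
\cite{Hux}. Let $df$ be its spectral measure, cuspidal and continuous, with
parameters $t_f\ge0$. With suitably scaled Fourier coefficients $\nu_f(n)$, the
Kuznetsov formula \cite[Theorem~9.3]{Iw} and the Mehler--Sonine integrals for
the Bessel kernels give, for $mn\ne0$,
\begin{equation}\label{eq:kuz}
 \int H(t_f)\nu_f(m)\overline{\nu_f(n)}\,df=\frac{\delta_{m,n}}{2\pi^2}g(0)
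 +\sum_{c>0,\ q\mid c}\frac{S(m,n;c)}{\pi^2c}\int_\R g(u)
 \cos\Bigl(\frac{2\pi\sqrt{|mn|}}c(e^u\pm e^{-u})\Bigr)du .
\end{equation}
Here $\pm$ is the sign of $mn$, and $g(u)=\int_\R H(t)t\tanh(\pi t)e^{2itu}dt$.
The function $H$ is even, holomorphic and rapidly decaying in $|\Im t|\le3/4$.
For $q=1$, the cusp forms have $\nu_j=\lambda_j/\sqrt{L_j}$, and the Eisenstein
series have $\nu_t=\tau_{it}/|\zeta(1+2it)|$, with measure $dt/\pi$ on $t>0$.

For $G\in C_c^\infty(\R)$ put $\widehat G(t)=\frac1\pi\int G(v)e^{-2itv}dv$.
Let $\cS_f^\pm(w)=\sum_{ab\ne0}w(s,h)\nu_f(ab)|b/a|^{\pm it_f}$. Writing $w_i$
for $w_i(s_i,h_i)$ inside the sums, define
\begin{align*}
 \cV_q(w_1,w_2;G)&=\sum_\pm\int\frac{\widehat G(\pm t_f)}{t_f\tanh\pi t_f}\,
 \cS_f^\pm(w_1)\overline{\cS_f^\pm(w_2)}\,df,\\
 \cD(w_1,w_2;G)&=\frac1{\pi^2}\sum_{a_1b_1=a_2b_2\ne0}w_1\overline{w_2}\,
 G(\log|b_1/b_2|),\\
 \cK_q(w_1,w_2;G)&=\frac1{\pi^2}\sum_{a_1,b_1,a_2,b_2}w_1\overline{w_2}
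 \sum_{\substack{0<|c|\le T^{100}\\q\mid c}}\frac{S(a_1b_1,a_2b_2;|c|)}{|c|}
 \int G(v)\,e\Bigl(\frac{a_1b_2e^v+b_1a_2e^{-v}}c\Bigr)dv .
\end{align*}
We omit $q$ when $q=1$. The sum $\cK_q$ includes the points with $a_ib_i=0$, and
it is unchanged when both $w_1$ and $w_2$ are reflected.

\begin{lem}\label{lem:kuz}
Let $w_1,w_2$ be bounded and supported on $0<|a|,|b|\le T^2$. Suppose that
$|G|\le T^2$, that $G$ is supported on $|v|\le\log T$, and that
$\int G=\int vG=0$. Then $\cV_q=\cD+\cK_q+O(T^{-1})$.
\end{lem}

\begin{proof}
Put $\omega=\log|b_1a_2/a_1b_2|$, and apply \eqref{eq:kuz} with $m=a_1b_1$,
$n=a_2b_2$ and
\[
 H(t)=\frac{\widehat G(t)e^{it\omega}+\widehat G(-t)e^{-it\omega}}{t\tanh\pi t}.
\]
Then $g(u)=G(\omega/2+u)+G(\omega/2-u)$. For $u=v-\omega/2$, the quantity
$\sqrt{|mn|}(e^u\pm e^{-u})$ equals $a_1b_2e^v+b_1a_2e^{-v}$ up to sign. The
terms with $c>T^{100}$ are bounded using $\int G=0$ and $\cos x=1+O(x^2)$.
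\end{proof}

We also apply the lemma when $\int G$ and $\int vG$ are merely negligible. It is
then understood that $G$ has been corrected by negligible multiples of two fixed
functions. For later use, note that
\begin{equation}\label{eq:Phi}
\begin{gathered}
 a_1b_2e^v+b_1a_2e^{-v}=\tfrac12(s_1s_2-h_1h_2)+\Phi(v),\\
 2\Phi(v)=(s_1s_2-h_1h_2)(\cosh v-1)+(s_1h_2-s_2h_1)\sinh v .
\end{gathered}
\end{equation}

\subsection{Blocks and the spectral large sieve}
Let $S,H\ge1$ be powers of $2$ with $SH\le4TX$. A \emph{block} of size $(S,H)$
is a smooth function $w$ on $\R^2$ with the following properties. It is
supported on $|s|\le2S$, $|h|\le2H$. It vanishes for $|s|<S/2$ if $S>1$, and
for $|h|<H/2$ if $H>1$. Finally,
\[
 \partial_s^i\partial_h^kw\ll_{i,k}(TSH)^{-1/2}S^{-i}H^{-k}.
\]
On the lattice, a block satisfies $\|w\|_1\ll(SH/T)^{1/2}\lx1$ and
$\|w\|_2^2\ll1/T$. The next lemma is essentially the argument of
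\cite[\S6]{SZ}.

\begin{lem}\label{lem:sieve}
If $w$ is a block with $H\le S$, and $1\le N\le T/2$, then
\[
 \sum_{|t_j-T|\le N}L_j^{-1}|\cS_j(w)|^2\lx N+S^2/T .
\]
\end{lem}

\begin{proof}
For an interval $J\subset[T/2,2T]$ with $|J|\ge1$, Jutila's inequality
\cite{Jut} states that
\[
 \sum_{t_j\in J}L_j^{-1}\Bigl|\sum_{n\le A}a_n\lambda_j(n)\Bigr|^2
 \ll(T|J|+A)(TA)^\eps\sum_{n\le A}|a_n|^2 .
\]
We have $|ab|\ll S^2$ and $\log|b/a|\lx H/S$. Take $|J|=\min(N,S/H)$, and remove
the dependence of $|b/a|^{it_j}$ on $j$ by the inequality
$\sup_J|f|^2\ll|J|^{-1}\int_J(|f|^2+|J|^2|f'|^2)$. By the divisor bound, each
interval contributes $\lx|J|+S^2/T$. There are $O(1+NH/S)$ intervals, and
$SH\lx T$.
\end{proof}

\subsection{A stationary phase formula}
For $f\in C_c^\infty(\R^2)$ and real $\alpha\ne0$, Plancherel's formula and the
Taylor expansion of $e(-\xi_1\xi_2/\alpha)$ give
\begin{equation}\label{eq:sp}
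 \iint f(s_1,s_2)\,e\bigl(\alpha(s_1-s_1^0)(s_2-s_2^0)\bigr)\,ds_1ds_2
 =\frac1{|\alpha|}\sum_{\nu<A}\frac1{\nu!}
 \Bigl(\frac{i\partial_1\partial_2}{2\pi\alpha}\Bigr)^\nu f(s_1^0,s_2^0)+E,
\end{equation}
where $E\ll_A|\alpha|^{-A-1}\|(\xi_1\xi_2)^A\widehat f\,\|_1$. We apply this
after Poisson summation, when $f$ is a product of two blocks and
$|\alpha|S_1S_2\gg X$. Integration by parts first confines the frequencies to
a range of size $T^{O(1)}$, so the total error is an arbitrarily large negative
power of $T$.

Finally, for $V\le T^{-1/6}$, the symbol $G_V$ denotes a function
$Te^{2iTv}\phi(v/V)$, where $\phi$ is tame and supported in $[1,4]$ or in
$[-4,-1]$. We write $P=TV$.

\section{The Bessel integral and the lattice sum}\label{sec:bessel}

Put
\[
 F(\eta)=\int_0^\infty\psi(y)e^{-i\pi^2y^2\eta}\,dy .
\]
This is a Schwartz function, and $\int_\R F=0$.

\begin{lem}\label{lem:bessel}
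There is a Schwartz function $\beta(\xi,\eta)$, even and compactly supported in
$\xi$, with $\beta(0,\eta)=F(\eta)$ and $\int_0^\infty\beta(\xi,0)\,d\xi=\tp(0)/2$,
such that for even $u_j$ with $t_j\asymp T$,
\[
 L_j\mu_j(\psi)=\frac{4\pi}{t_j}\sum_{m,n\ge1}\lambda_j(m)\lambda_j(n)
 \Bigl(\frac nm\Bigr)^{it_j}
 \beta\Bigl(\frac{\sqrt{2(m^2+n^2)}}{t_j},\frac{n^2-m^2}{t_j}\Bigr)+O(T^{-1+\eps}).
\]
\end{lem}

\begin{proof}
Choose a smooth real function $\varpi$ with $\varpi=1$ on $[0,\pi/3]$ and
$\varpi(\vartheta)+\varpi(\pi-\vartheta)=1$. Define
\[
 \beta(\xi,\eta)=\frac1{\pi|\xi|}\int_0^\pi\varpi(\vartheta)\,
 \psi\Bigl(\frac{\sin\vartheta}{\pi|\xi|}\Bigr)e^{-ig(1-\cos\vartheta)}d\vartheta,
 \qquad g=\frac{2\eta}{\xi^2}.
\]
For small $\xi$, this equals
\[
 \int_0^\infty\frac{\psi(y)}{\sqrt{1-(\pi\xi y)^2}}
 \exp\Bigl(\frac{-2i\pi^2y^2\eta}{1+\sqrt{1-(\pi\xi y)^2}}\Bigr)dy .
\]
The stated properties follow from these two expressions and integration by
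parts. Moreover, $\beta(\xi,-\eta)=\overline{\beta(\xi,\eta)}$.

Write $t=t_j$. The Fourier expansion gives
$L_j\mu_j=\frac12\sum_{m,n\ge1}\lambda_j(m)\lambda_j(n)\cB_{m,n}(t)$, where
\[
 \cB_{m,n}(t)=16\cosh(\pi t)\int_0^\infty\psi(y)K_{it}(2\pi my)K_{it}(2\pi ny)\,dy .
\]
By \cite[Lemmas~2.2 and~3.4]{SZ}, the terms outside the range $m,n\ll T$,
$|n^2-m^2|\le T^{1+\eps}$ are negligible. The same is true of the sum in the
lemma. Inside this range, \eqref{eq:RS} gives
\begin{equation}\label{eq:abs}
 \sum|\lambda_j(m)\lambda_j(n)|\ll T^{1+2\eps}.
\end{equation}
Put $\xi=\sqrt{2(m^2+n^2)}/t$ and $\eta=(n^2-m^2)/t$. It suffices to show, for
$n\ge m$ in this range, that
\begin{equation}\label{eq:Bgoal}
 \cB_{m,n}(t)=\frac{8\pi}t\Re\bigl((n/m)^{it}\beta(\xi,\eta)\bigr)+O(T^{-2}).
\end{equation}

Start from Macdonald's formula
$K_{it}(x)K_{it}(y)=\frac12\int_\R K_0(\sqrt{x^2+y^2+2xy\cosh u})e^{itu}du$.
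Moving the contour to $\Im u=\pm\pi$ and subtracting gives the formula of Dixon
and Ferrar,
\[
 K_{it}(x)K_{it}(y)=\frac\pi{2\sinh\pi t}\int_{\log(y/x)}^\infty
 J_0\bigl(\sqrt{2xy\cosh u-x^2-y^2}\bigr)\sin(tu)\,du\qquad(y\ge x).
\]
The function $\Psi(x)=\int\psi(y)J_0(2\pi y\sqrt x)\,dy$ is Schwartz on
$[0,\infty)$. With $Q(u)=(m^2+n^2)(\cosh u-1)+(n^2-m^2)\sinh u$, we obtain
\[
 \cB_{m,n}(t)=8\pi\coth(\pi t)\,\Im\Bigl((n/m)^{it}\int_0^\infty\Psi(Q(u))e^{itu}du\Bigr).
\]
Since $Q^{(k)}(u)\ll Q(u)\min(1,u)^{-k}$, integration by parts restricts the
integral smoothly to $u=x/t$ with $x\ll T^\eps$. There
$Q(u)=\xi^2x^2/4+\eta x+O(T^{-2+O(\eps)})$. After this substitution the cutoff
can be removed in the same way. Hence
\[
 \cB_{m,n}(t)=\frac{8\pi}t\Im\bigl((n/m)^{it}J\bigr)+O(T^{-2}),\qquad
 J=\int_0^\infty\Psi(\xi^2x^2/4+\eta x)e^{ix}dx .
\]
By \cite[6.616.1]{GR}, for $\Re p>0$,
\[
 \int_0^\infty e^{-px}J_0\bigl(r\sqrt{x^2+2gx}\bigr)dx
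 =(p^2+r^2)^{-1/2}e^{g(p-\sqrt{p^2+r^2})}.
\]
Take $r=\pi\xi y$, integrate against $\psi$, and let $p\to-i$. The range $r<1$
gives $i$ times the integral defining $\beta$, with $\varpi$ replaced by the
indicator function of $[0,\pi/2]$. The range $r>1$ gives $e^{-ig}$ times a real
number. By the symmetry of $\varpi$, it follows that
$J=i\beta(\xi,\eta)+e^{-ig}R$, where $R$ is real and bounded, and $R=0$ unless
$\xi\gg1$. For $\xi\gg1$,
\[
 g=t\tanh\log(n/m)=t\log(n/m)+O(T^{-2+3\eps}).
\]
This proves \eqref{eq:Bgoal}.
\end{proof}

For $\eta\ne0$ and $\xi\ne0$ respectively, define
\[
 \bb(\xi,\eta)=\sum_{d\ge1}\beta(d\xi,d^2\eta),\qquad
 \bb_0(\xi)=\sum_{d\ge1}\beta(d\xi,0)-\frac{\tp(0)}{2|\xi|}\chi(\xi/X),
\]
and put $\bF(\eta)=\bb(0,\eta)$. Then $\int_\R\bF=0$, and
\begin{equation}\label{eq:bbounds}
 \xi^i\eta^k\partial_\xi^i\partial_\eta^k\bb\ll|\eta|^{-1/2}(1+|\eta|)^{-A},\qquad
 \bb(\xi,\eta)-\bF(\eta)\ll\xi^2|\eta|^{-3/2}(1+|\eta|)^{-A}.
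\end{equation}
By Poisson summation in $d$, the function $\bb_0$ is smooth at $0$, and
$\bb_0^{(k)}(\xi)\ll(1+|\xi|)^{-1-k}$. Similarly,
\begin{equation}\label{eq:Fsmall}
 \bF(\eta)=\frac{\tp(0)e^{-i\pi/4}}{2\sqrt{\pi\eta}}-\frac{F(0)}2+O(\eta^A)
 \qquad(\eta\downarrow0),
\end{equation}
and this expansion may be differentiated. We now set $w(0,0)=0$ and
\begin{equation}\label{eq:w}
 w(s,h)=\frac\pi T\,\bb\Bigl(\frac{\sqrt{s^2+h^2}}T,\frac{sh}T\Bigr),\qquad
 w(s,0)=w(0,s)=\frac\pi T\,\bb_0\Bigl(\frac sT\Bigr)\qquad(|s|,|h|\ge1).
\end{equation}
Interpolate smoothly and symmetrically in the strips $|s|<1$ and $|h|<1$, and
apply dyadic partitions of unity. After discarding a negligible part, $w$ is a
sum of $O(\log^2T)$ blocks. From now on, $w$ without a subscript denotes this
function. It is even in $a$ and in $b$, so $\cS_j(w)=0$ for odd $u_j$.

\begin{lem}\label{lem:reduce}
For $T^{1/5+\eps}\le\Delta\le T^{2/5}$,
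\[
 \sum_{\substack{j\ {\rm even}\\|t_j-T|\le\Delta}}
 L_j^{-1}\bigl|L_j(\mu_j(\psi)-M(\psi))-\cS_j(w)\bigr|^2\ll\Delta T^\eps X^{-1}.
\]
\end{lem}

\begin{proof}
In Lemma~\ref{lem:bessel}, replace $t_j$ by $T$ everywhere except in
$(n/m)^{it_j}$. By \eqref{eq:abs}, this costs $O(T^{-3/5+\eps})$. The Hecke
relation then gives
\[
 L_j\mu_j(\psi)=\cS_j(w)+\pi\tp(0)\sum_{a\ge1}\frac{\lambda_j(a^2)}a
 \chi\Bigl(\frac{2a}{TX}\Bigr)+O(T^{-3/5+\eps}).
\]
We have $\sum\lambda_j(a^2)a^{-z}=L(z,\sym^2u_j)/\zeta(2z)$. By Mellin
inversion, the second term on the right is
\[
 M(\psi)L_j+O\Bigl((TX)^{-1/2}\int_\R|L(\tfrac12+i\tau,\sym^2u_j)|
 (1+|\tau|)^{-A}d\tau\Bigr).
\]
Khan and Young \cite[Theorem~1.3]{KY} proved that
$\sum_{|t_j-T|\le\Delta}|L(\frac12+i\tau,\sym^2u_j)|^2\ll\Delta T^{1+\eps}$ for
$\Delta\ge T^{1/5+\eps}$ and $\tau\ll T^\eps$. Larger $\tau$ are negligible by
convexity. The lemma follows.
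\end{proof}

\section{A bilinear form in Farey fractions}\label{sec:farey}

\subsection{The theta multiplier}
Let $\boldsymbol\theta$ be the column vector with entries
$\theta_\epsilon(z)=\sum_{n\equiv\epsilon\,(2)}e(n^2z/4)$, $\epsilon\in\Z/2\Z$.
For $\gamma=\left(\begin{smallmatrix}x&*\\c&\bar x\end{smallmatrix}\right)
\in\mathrm{SL}_2(\Z)$ with $c>0$, the classical transformation law reads
\[
 \boldsymbol\theta(\gamma z)=\sqrt{(cz+\bar x)/i}\;\mathsf U(\gamma)\boldsymbol\theta(z),
 \qquad
 \mathsf U(\gamma)_{\epsilon,\nu}=\frac1{\sqrt{2c}}
 \sum_{\substack{s\bmod2c\\s\equiv\epsilon\,(2)}}
 e\Bigl(\frac{xs^2+2s\nu+\bar x\nu^2}{4c}\Bigr).
\]
The entry depends only on $\nu$ modulo $2$, and the matrix $\mathsf U(\gamma)$
is unitary. Suppose that $\gamma_2=\pm\gamma_1\gamma$, where all three matrices
have positive lower left entries. The three factors $cz+\bar x$ lie in the upper
half-plane, and comparing their arguments gives
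\begin{equation}\label{eq:cocycle}
 \mathsf U(\gamma)=e(\pm1/8)\,\mathsf U(\gamma_1)^{-1}\mathsf U(\gamma_2).
\end{equation}

\subsection{The estimate}

\begin{lem}\label{lem:farey}
Suppose that $TV\gg X$. Let $w_1,w_2$ be blocks with $H_i\le10^{-3}VS_i$. Then
\[
 \cK(w_1,w_2;G_V)\lx T^{1/2}V^{5/2}.
\]
\end{lem}

\begin{proof}
Put $N=(S_1H_1S_2H_2)^{1/2}$, $K_i=S_iV^2$ and $C=S_1S_2V/T$. Replacing
$(s_2,h_2)$ by its negative if necessary, we may suppose that $c>0$. We may
also fix the signs of $s_1$ and $s_2$. In \eqref{eq:Phi} we have
$|\Phi'(v)|\asymp S_1S_2V$. Integration by parts in $v$ therefore allows us to
insert a smooth cutoff to $c\asymp C$.

\smallskip
\noindent\emph{Step 1: Poisson summation.}
For fixed $c,v,h_1,h_2$, the sum over $s_1,s_2$ equals
\begin{equation}\label{eq:poisson}
 \frac1{4c^2}\sum_{k,l\in\Z}\Sigma(k,l)\iint w_1\overline{w_2}\,
 e\Bigl(\frac{2\Phi(v)-ks_1-ls_2}{2c}\Bigr)ds_1ds_2,
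\end{equation}
where
\[
 \Sigma(k,l)=\sideset{}{^*}\sum_{x\bmod c}\
 \sum_{\substack{s_1,s_2\bmod2c\\s_i\equiv h_i\,(2)}}
 e\Bigl(\frac{x(s_1^2-h_1^2)+\bar x(s_2^2-h_2^2)+2(s_1s_2-h_1h_2)+2ks_1+2ls_2}{4c}\Bigr).
\]
Apply \eqref{eq:sp} with $\alpha=(\cosh v-1)/2c$, so that
$\alpha S_1S_2\asymp P$. The stationary point is
\[
 s_1^0=\frac{l+h_1\sinh v}{\cosh v-1},\qquad s_2^0=\frac{k-h_2\sinh v}{\cosh v-1}.
\]
Thus $|l|\asymp K_1$ and $|k|\asymp K_2$, and the signs of $k$ and $l$ are
fixed. With $\varkappa=\coth(v/2)$, the stationary value of the phase is
\begin{equation}\label{eq:ph1}
 -\frac1{4c}\bigl(kl(\varkappa^2-1)+2\varkappa(kh_1-lh_2)-4h_1h_2\bigr).
\end{equation}

To evaluate $\Sigma$, complete $x$ and $c$ to a matrix $\gamma$ as above. The
sum over $s_1$ produces
$\sqrt{2c}\,\mathsf U(\gamma)_{h_1,h_2+k}\,e(-\bar x(s_2+k)^2/4c)$. The sum over
$s_2$ is then linear, and it vanishes unless $k\equiv lx\pmod c$. In that case
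there are integers $n_1,n_2$ with $(l,n_1)\gamma=(k,n_2)$, so that
\[
 \frac xc=\frac k{lc}-\frac{n_1}l,\qquad \frac{\bar x}c=\frac l{kc}+\frac{n_2}k .
\]
Substituting these relations gives
\begin{equation}\label{eq:Sigma}
 \Sigma(k,l)=\sqrt2\,c^{3/2}e\Bigl(-\frac{kl}{4c}-\frac{(h_1k+h_2l)^2}{4ckl}\Bigr)
 \sideset{}{^*}\sum_{\substack{x\bmod c\\k\equiv lx\,(c)}}
 \mathsf U(\gamma)_{h_1,h_2+k}\,
 e\Bigl(\frac{n_1h_1^2}{4l}-\frac{n_2(h_2+k)^2}{4k}\Bigr).
\end{equation}
By its derivation, each summand is independent of the choice of $\gamma$. The
phase in front of the sum combines with \eqref{eq:ph1} to give
\begin{equation}\label{eq:ph2}
 -\frac{kl}{4c}B^2,\qquad B=\varkappa+\frac{h_1}l-\frac{h_2}k,\qquad|B|\asymp\frac1V .
\end{equation}

\smallskip
\noindent\emph{Step 2: Farey fractions.}
Put $d=\gcd(l,n_1)=\gcd(k,n_2)$. Choose $\gamma_1\in\mathrm{SL}_2(\Z)$ with
bottom row $(l,n_1)/d$, and set $\gamma_2=\gamma_1\gamma$ and
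$r_i=\gamma_i\infty$. The fractions $r_1,r_2$ have denominators $|l|/d$ and
$|k|/d$, and
\[
 r:=r_1-r_2=\frac{d^2c}{kl},\qquad|r|\asymp R:=\frac{d^2}{TV^3}.
\]
A different choice of $\gamma$ or of $\gamma_1$ translates $r_1$ and $r_2$ by the
same integer. Conversely, since the signs of $k,l$ are fixed, $r_i$ determines
$\gamma_i$ up to right multiplication by an upper triangular unipotent matrix.
Thus the tuples $(c,x\bmod c,k,l)$ correspond bijectively to the triples
$(d,r_1,r_2)$ with $klr>0$, taken modulo simultaneous integer translation.

By \eqref{eq:cocycle}, the summand in \eqref{eq:Sigma} is a sum of two products
$\alpha_1(r_1,h_1)\overline{\alpha_2(r_2,h_2)}$ with $|\alpha_i|\le1$, where
$\alpha_i$ may depend on $d$. Put $D=\lceil R\rceil$. We let $r_1$ run over
$[0,D)$ and divide by $D$. Then $r_2\ll D$. It follows that $\cK$ is a bounded
linear combination of sums
\[
 \frac1{VN}\sum_d\frac1D\sum_{r_1,r_2,h_1,h_2}\alpha_1\overline{\alpha_2}
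 \int f\,e^{2iTv}\,c^{-1/2}e\Bigl(-\frac{d^2B^2}{4r}\Bigr)\frac{dv}V,
\]
where $f$ is a tame function of $(v/V,r/R,l/K_1,k/K_2,h_1/H_1,h_2/H_2)$.

\smallskip
\noindent\emph{Step 3: separation of variables.}
By the Fresnel integral,
\[
 c^{-1/2}e\Bigl(-\frac{d^2B^2}{4r}\Bigr)
 =\frac{\sqrt2\,e(\mp1/8)}{\sqrt{|kl|}}\int_\R e\Bigl(\frac{ry^2}{d^2}+By\Bigr)dy .
\]
The stationary point has $|y|\asymp y_0:=TV^2$, and the phase has size $P$. We
may therefore restrict the integral smoothly to $|y|\asymp y_0$. Apply Fourier
inversion to $f$ in all variables except $v$, and absorb the resulting
characters into $\alpha_1$ and $\alpha_2$. The $v$-integral now has the phase
$2Tv+2\pi y\coth(v/2)$, and the second derivative test bounds it by
$O(P^{-1/2})$. Hence, up to a negligible error,
\begin{equation}\label{eq:KA}
 \cK\ll\frac{P^{-1/2}}{VN\sqrt{K_1K_2}}\sum_d\frac1D
 \sup_{\alpha_1,\alpha_2}\int_{|y|\asymp y_0}|A_1(y)A_2(y)|\,dy .
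\end{equation}
Here the $\alpha_i$ are bounded,
\[
 A_1(y)=\sum_{r_1,h_1}\alpha_1(r_1,h_1)\,e\Bigl(\frac{r_1y^2}{d^2}+\frac{h_1y}l\Bigr),
\]
and $A_2$ is defined in the same way with $r_2,h_2,k$.

\smallskip
\noindent\emph{Step 4: the mean square.}
There are $O(DK_1^2/d^2)$ fractions $r_1$, with spacing $\gg d^2/K_1^2$. Divide
them into $O(X^3)$ classes, each with spacing $\gg X^3d^2/K_1^2$. Expand the
square of the sum over one class against a smooth majorant. The inequality
$S_1H_1\le4TX$ says that $K_1H_1\le4Xy_0$. Hence, for two distinct fractions in
the class, the derivative of the phase is
\[
 \gg X^3y_0/K_1^2-O(H_1/K_1)\gg X^3y_0/K_1^2\gg X/y_0,
\]
and the integral is negligible. For a single fraction, the sum over $h_1$ has
period $|l|\ll Xy_0$ in $y$, so it contributes $O(Xy_0H_1)$. The same applies to
$A_2$. Therefore
\[
 \int_{|y|\asymp y_0}|A_i(y)|^2dy\lx y_0DK_i^2H_i/d^2 .
\]
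By Cauchy's inequality, \eqref{eq:KA} is
$\lx P^{-1/2}y_0\sqrt{K_1H_1K_2H_2}/(VN)=T^{1/2}V^{5/2}$.
\end{proof}

\section{Reciprocity for the remaining pairs of blocks}\label{sec:recip}

\subsection{A character sum}
For $c\ge1$ and integers $\sigma_i,h_i$, put $A_i=\sigma_i^2-h_i^2$ and
\[
 \fC=\sum_{\substack{s_1,s_2\bmod2c\\s_i\equiv h_i\,(2)}}
 S\Bigl(\frac{s_1^2-h_1^2}4,-\frac{s_2^2-h_2^2}4;c\Bigr)
 e\Bigl(\frac{\sigma_2s_1-\sigma_1s_2}{2c}\Bigr).
\]
This sum is even in each $\sigma_i$. For $c<0$ it is defined with $|c|$ in
place of $c$.

\begin{lem}\label{lem:gauss}
There are $r_1,r_2\in\{1,2\}$ with $r_1r_2\le2$ and $r_i\mid\sigma_i\pm h_i$, and
bounded coefficients $\kappa_q$, all depending only on $\sigma_i,h_i$ modulo $4$,
such that
\[
 \fC=c\sum_{q\mid(4,c)}\kappa_q\,
 S\Bigl(\frac{A_1}{r_1^2},-\frac{A_2}{r_2^2};\frac{4c}{r_1r_2}\Bigr).
\]
If $A_1=A_2=0$, then $\sum_{1\le c\le C}\fC/c^2=C/\zeta(2)+O(\log2C)$.
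\end{lem}

\begin{proof}
Put $g_\epsilon(x)=\sum_{s\bmod2c,\ s\equiv\epsilon\,(2)}e(xs^2/4c)$. Let
$\epsilon_1,\epsilon_2\in\{0,1\}$ be the parities of $h_1+\sigma_2$ and
$h_2+\sigma_1$. Opening the Kloosterman sum and completing the squares gives
\[
 \fC=\frac{\varphi(c)}{\varphi(4c)}\sideset{}{^*}\sum_{x\bmod4c}
 g_{\epsilon_1}(x)\overline{g_{\epsilon_2}(x)}\,e\Bigl(\frac{xA_1-\bar xA_2}{4c}\Bigr).
\]
Note that $\epsilon_1-\epsilon_2\equiv A_1-A_2\pmod2$.

If $c$ is even, then $|g_\epsilon|^2=2c$ for $\epsilon\equiv c/2$, and
$g_\epsilon=0$ otherwise. So $\fC=\frac c2S(A_1,-A_2;4c)$ if
$\epsilon_1\equiv\epsilon_2\equiv c/2\pmod2$, and $\fC=0$ otherwise.

If $c$ is odd, then $|g_0|^2=c$ and $g_1=e(xc/4)g_0$. The Chinese remainder
theorem gives
\[
 \fC=(-1)^{(\epsilon_1-\epsilon_2+A_1-A_2)/2}\,c\,S(\bar4A_1,-\bar4A_2;c).
\]
The last Kloosterman sum is $\pm\frac12S(A_1,-A_2;4c)$ if $A_1\equiv A_2\pmod2$.
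If $A_1$ is even and $A_2$ is odd, then $4\mid A_1$ and the sum is
$\pm S(A_1/4,-A_2;2c)$. The remaining case is symmetric, and none of the signs
depends on $c$. This proves the first assertion.

If $A_1=A_2=0$, then $\fC/c$ equals $\varphi(c)$ for odd $c$. It equals
$2\varphi(c)$ on one even class modulo $4$, and $0$ on the other. The second
assertion follows.
\end{proof}

\subsection{The estimate}

\begin{lem}\label{lem:recip}
Suppose that $TV\ge X^2$. Let $w_1,w_2$ be blocks with $H_1/S_1\le H_2/S_2$,
$VH_1\ll S_1$ and $VS_2\ll H_2$. Then
\[
 \cK(w_1,w_2;G_V)\lx T^{1/2}V^{3/2}+(TV)^{-1/2}.
\]
\end{lem}

\begin{proof}
Reflect the second block, and rename its variables accordingly. The hypotheses
become
\[
 H_1H_2\le S_1S_2,\qquad VH_i\ll S_i .
\]
The Kloosterman sum becomes $S(a_1b_1,-a_2b_2;|c|)$, and the phase becomes
\[
 \frac1{2c}\bigl((s_1s_2-h_1h_2)\sinh v+(s_1h_2-s_2h_1)\cosh v\bigr).
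\]
Put $N=(S_1H_1S_2H_2)^{1/2}$ and $K_i=S_iV$. Then $N\lx T$ and $K_iH_i\lx P$. By
integration by parts in $v$, we may assume that $|c|\le C$, where $C$ is a large
constant times $S_1S_2/T$.

\smallskip
\noindent\emph{Step 1: Poisson summation.}
Apply Poisson summation in $s_1,s_2$, with the characters
$e((\sigma_2s_1-\sigma_1s_2)/2c)$. The arithmetic factor is $\fC/4c^2$. Apply
\eqref{eq:sp} with $\alpha=\sinh v/2c$, so that $|\alpha|S_1S_2\gg P$. In terms
of $k_i=\sigma_i-h_i$ and $m_i=\sigma_i+h_i$, the stationary point is
\[
 s_1^0=h_1\tanh\frac v2-\frac{k_1}{\sinh v},\qquad
 s_2^0=\frac{k_2}{\sinh v}-h_2\tanh\frac v2 .
\]
The stationary value is $\Phi^*(v)/c$, where
\[
 4\Phi^*(v)=k_1k_2\coth(v/2)-m_1m_2\tanh(v/2).
\]
Thus $N\cK$ is a bounded linear combination of sums
\[
 \sum_{k_i,h_i}\ \sum_{0<|c|\le C}\frac{\fC}{c^2}\Bigl(\frac cC\Bigr)^\nu
 \int f\,e^{2iTv}e\Bigl(\frac{\Phi^*(v)}c\Bigr)\frac{dv}V,
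\]
where $\nu\ge0$ and $f$ is a tame function of $(v/V,k_i/K_i,h_i/H_i)$.

Integration by parts in $v$ replaces $f$ by
$-\pi(\Phi^*)'f/(cT)+i\partial_vf/(2T)$. The function $(\Phi^*)'f/(CT)$ is again
tame. So the first term lowers $\nu$ by one, while the second gains a factor
$1/P$. By iteration we reduce to $\nu=0$. We then restore the negligible terms
with $C<|c|\le T^{100}$, and separate the variables by Fourier inversion. It
remains to prove that
\begin{equation}\label{eq:Kstar}
 \sum_{\substack{k_i\ll K_i\\h_i\ll H_i}}\alpha_1(k_1,h_1)\overline{\alpha_2(k_2,h_2)}
 \sum_{0<|c|\le T^{100}}\frac{\fC}{c^2}\,J\ \lx\ N(P^{1/2}V+P^{-1/2}),
\end{equation}
where $|\alpha_i|\le1$ and $J=P^{-1}\int G_V(v)e(\Phi^*(v)/c)\,dv\ll1$. Note that
$A_i=k_im_i$.

\smallskip
\noindent\emph{Step 2: the terms with $A_1A_2\ne0$.}
Fix $\sigma_i,h_i$ modulo $4$ and apply Lemma~\ref{lem:gauss}. Introduce
\[
 (a_1',b_1')=\frac{(k_1,m_1)}{r_1},\qquad(a_2',b_2')=\frac{(-m_2,k_2)}{r_2},\qquad
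 c'=\frac{4c\operatorname{sgn}v}{r_1r_2},\qquad e^{v'}=\Bigl|\coth\frac v2\Bigr| .
\]
Then $\Phi^*(v)/c=(a_1'b_2'e^{v'}+b_1'a_2'e^{-v'})/c'$. Hence these terms form a
bounded linear combination of sums $\cK_q(\alpha_1,\alpha_2;G^*)$ with
$q\mid16$, where $G^*(v')=P^{-1}G_V(v)\,|dv/dv'|$. Here $\alpha_i$ is regarded
as a function on $O(K_iH_i)$ lattice points $(a_i',b_i')$.

The function $G^*$ is a translate of a tame function, multiplied by
$\exp(\pm4iT\operatorname{artanh}e^{-v'})$. The first two derivatives of this
phase have size $P$. So $\widehat{G^*}(t)\ll P^{-1/2}$, and it is negligible,
with rapid decay, outside a range $|t|\asymp P$. Also
$\cD(\alpha_1,\alpha_2;G^*)\lx\sqrt{K_1H_1K_2H_2}=NV$. By Lemma~\ref{lem:kuz} and
Cauchy's inequality, the required bound $NVP^{1/2}$ follows from
\begin{equation}\label{eq:dual}
 \sum_\pm\int_{t_f\asymp P}|\cS_f^\pm(\alpha_i)|^2\,\frac{df}{t_f}\lx PK_iH_i .
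\end{equation}

To prove \eqref{eq:dual}, apply Lemma~\ref{lem:kuz} to $(\alpha_i,\alpha_i)$ with
$G(v)=P\phi(Pv)$. We choose $\phi\in C_c^\infty(\R)$ even, with $\int\phi=0$,
such that $\widehat G\ge0$ on $\R$ and $\widehat G\gg1$ on the range in question.
The diagonal is $\lx PK_iH_i$. Any two points $(a,b)$ and $(\tilde a,\tilde b)$
in the support of $\alpha_i$ satisfy
\[
 a\tilde b-b\tilde a\ll K_iH_i\lx P,\qquad
 |a\tilde b|+|b\tilde a|\ll K_i(K_i+H_i)\lx P^2 .
\]
So the phase varies by $\lx1/|c|$ on the support of $G$. Since $\int G=0$, the
$v$-integral is $\lx1/|c|$. By Weil's bound, the Kloosterman terms are
$\lx(K_iH_i)^2\lx PK_iH_i$. This proves \eqref{eq:dual}.

\smallskip
\noindent\emph{Step 3: the terms with $A_1A_2=0$.}
We always have $\fC\ll c^2$. If exactly one $A_i$ vanishes, then $\fC/c$ is a
bounded combination of Ramanujan sums, and $\sum_c|\fC|/c^2\lx1$.

Suppose first that $k_1k_2\ne0$, and say that $m_1=0$. There are
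$O(\min(K_1,H_1))$ such pairs $(k_1,h_1)$. The terms with $m_2\ne0$ contribute
$\lx\sqrt{K_1H_1}\,K_2H_2\lx NVP^{1/2}$. If also $m_2=0$, then $J$ is negligible
unless $|c|\asymp|k_1k_2|/(TV^2)$, and in that case $J\ll P^{-1/2}$ by the second
derivative test. These terms contribute
\[
 \ll P^{-1/2}K_1H_1K_2H_2/(TV^2)\lx NP^{-1/2}.
\]

Now suppose that $k_1k_2=0$, say $k_1=0$. Then $m_1=2h_1$, and $J$ is negligible
unless
\begin{equation}\label{eq:reson}
 \frac{\pi m_1m_2}{8cT}=1+O(\varrho),\qquad\varrho=V^2+\frac XP .
\end{equation}
If $k_2=0$, this forces $|c|\lx1$ and $T\ll H_1H_2\le N$. It leaves
$\lx T\varrho\ll N\varrho$ pairs $(h_1,h_2)$, which is acceptable.

If $k_2\ne0$, then $A_2\ne0$, and \eqref{eq:reson} forces $H_1K_2\gg T$ or
$H_1H_2\gg T$. In the first case $1/V\lx H_1$. In the second case $N\gg T$, so
$T\lx S_1H_1$. In both cases $1/V\lx S_1H_1$. Summing over $h_1$ first, we
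bound these terms by
\[
 \lx K_2H_2(1+H_1\varrho)
 \lx NT^{1/2}V\bigl((S_1H_1)^{-1/2}+(H_1/S_1)^{1/2}\varrho\bigr)
 \lx NP^{1/2}(V+\varrho).
\]
This completes the proof of \eqref{eq:Kstar}.
\end{proof}

\section{The main terms}\label{sec:main}

In this section $T^{1/3}\le\Delta\le T^{3/8}$, and
\[
 G(v)=Te^{2iTv}\chi(\Delta v),\qquad
 \widehat G(t)=\frac T\Delta\,\Omega\Bigl(\frac{t-T}\Delta\Bigr).
\]
Here $\Omega$ is a fixed Schwartz function with $\int\Omega=1$. The letter $\fc$
denotes a quantity that may depend on $\psi$ and $X$, but not on $T$ or $\Delta$.
Its value may change from one occurrence to the next.

\subsection{The diagonal}

\begin{lem}\label{lem:diag}
We have $\cD(w,w;G)=c_2\log^2T+c_1'\log T+\fc+O(T^\eps/X)$, where
\[
 c_1'=\frac{\tp(0)^2}\pi(3\gamma_0-2\log2\pi)-\frac2\pi\tp(0)\tp'(0)
 +\frac2\pi I\bigl(\tp(z)\tp(-z)\bigr).
\]
\end{lem}

\begin{proof}
By symmetry, $\cD$ is $8$ times the corresponding sum over positive $a_i,b_i$.
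The equation $a_1b_1=a_2b_2$ reads $s_1^2-s_2^2=h_1^2-h_2^2$. The support of $G$
gives $s_1\asymp s_2\asymp S$, say, and $h_1-h_2\ll S/\Delta$.

If $|h_1|\ne|h_2|$, then $h_1,h_2$ leave $O(T^\eps)$ choices for $s_1,s_2$.
Each term is $\ll S^{-1}\sum_i(1+|h_i|)^{-1}$. The total is $O(T^\eps/\Delta)$.

If $h_1=-h_2=h\ne0$, then $s_1=s_2=s$, and the term is $(b/a)^{2iT}$ times a
smooth weight of size $1/(S|h|)$. The $k$-th derivative of the phase in $s$ has
size $ES^{-k}$, where $E=T|h|/S\ll T/\Delta\ll S^2$. By van der Corput's bound
\cite[Theorem~2.9]{GK}, the exponential sum over $s\asymp S$ is
$\ll E^{1/6}S^{1/2}+S/E$. Since $S\gg\Delta$, the terms with $s\le T/X$
contribute $O(T^\eps/X)$. In the remaining terms $h\lx1$. For each $h$ they form
a Riemann sum in $s/T$, and together they contribute $\fc+O(1/X)$.

There remain the terms with $(s_1,h_1)=(s_2,h_2)=(s,h)$. Those with $h=0$ form a
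Riemann sum. For $h\ne0$, \eqref{eq:bbounds} gives
$|\bb|^2-|\bF|^2\ll h^{-2}(1+|sh|/T)^{-A}$. Splitting at $s=T/X$ as before, we
may replace $\bb$ by $\bF$ at the cost of $\fc+O(1/X)$. By \eqref{eq:Fsmall}, we
may include the terms with $s=h$ at the same cost. Hence
\[
 \cD=\frac8T\sum_{\substack{s,h\ge1\\s\equiv h\,(2)}}
 \Bigl|\bF\Bigl(\frac{sh}T\Bigr)\Bigr|^2+\fc+O(T^\eps/X).
\]
By Mellin inversion, the first term is
\begin{equation}\label{eq:Dmellin}
 \frac8{2\pi i}\int_{(2)}\zeta(z)^2(1-2^{1-z}+2^{1-2z})\mathcal M(z)T^{z-1}dz,
 \qquad\mathcal M(z)=\int_0^\infty|\bF(\eta)|^2\eta^{z-1}d\eta .
\end{equation}
By \eqref{eq:Fsmall}, $\mathcal M$ continues to $\Re z>1/2$, with rapid vertical
decay and a single pole at $z=1$. The Mellin transform of $\bF$ is
$\zeta(2u)\Gamma(u)e^{-i\pi u/2}\pi^{-2u}\tp(1-2u)$. Parseval's formula,
symmetrised under $u\mapsto u'=z-u$, gives
\[
 \mathcal M(z)=\frac{\pi^{-2z}}{2\pi i}\int\zeta(2u)\zeta(2u')\Gamma(u)\Gamma(u')
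 \cos\frac{\pi(u-u')}2\,\tp(1-2u)\tp(1-2u')\,du,
\]
where $\Re u,\Re u'>1/2$. For $z$ near $1$, move the contour to $\Re u=3/4$,
crossing the pole at $u'=1/2$. Using $\Gamma'/\Gamma(1/2)=-\gamma_0-2\log2$, we
find that
\[
 \mathcal M(z)=\frac{\tp(0)^2}{4\pi(z-1)}
 +\frac1{2\pi}\Bigl(\tp(0)^2\bigl(\tfrac12\gamma_0-\log2\pi\bigr)-\tp(0)\tp'(0)
 +I\bigl(\tp(\cdot)\tp(-\cdot)\bigr)\Bigr)+O(|z-1|).
\]
Also $1-2^{1-z}+2^{1-2z}=\frac12+O(|z-1|^2)$. Moving the contour in
\eqref{eq:Dmellin} to $\Re z=3/4$ proves the lemma.
\end{proof}

\subsection{The Kloosterman terms near \texorpdfstring{$v=0$}{v=0}}

\begin{lem}\label{lem:small}
Let $Y=X^{A_1}$, where $A_1\ge2$ is an absolute constant, and let
$G_0(v)=Te^{2iTv}\chi(Tv/Y)$. If $\kappa$ is small enough, then
\[
 \cK(w,w;G_0)=\frac2\pi I\bigl(\tp(-z)^2\bigr)\log T+\fc+O(1/X).
\]
\end{lem}

\begin{proof}
Put $Z=Y^{A_2}$ and $W=Z^{A_3}$, where $A_2$ and $A_3$ are large absolute
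constants. By \eqref{eq:Phi}, the $v$-integral in $\cK$ is
\begin{equation}\label{eq:Ic}
 e\Bigl(\frac{s_1s_2-h_1h_2}{2c}\Bigr)\int\chi(u/Y)e^{2iu}
 e\Bigl(\frac{\Phi(u/T)}c\Bigr)du .
\end{equation}
For a pair of blocks put $C=\max(S_1H_2,S_2H_1)/T$. If the maximum is $S_1H_2$,
the inequalities $S_iH_i\le4TX$ give
\begin{equation}\label{eq:lin}
 \Phi(u/T)=\frac{us_1h_2}{2T}+O\Bigl(\frac{Y^{O(1)}}{1+C}\Bigr),
\end{equation}
and the error term satisfies the same bound after differentiation in $u$. The
other case is symmetric. Hence, as soon as $|c|$ or $C$ exceeds a fixed power of
$Y$, the integral \eqref{eq:Ic} is negligible unless $|c|\asymp C$.

\smallskip
\noindent\emph{Step 1: the moduli $|c|>Z$.}
Here $|c|\asymp C\gg Z$. By symmetry, it is enough to treat the pairs with
$C=S_1H_2/T$. Dropping the error term in \eqref{eq:lin} costs $O(Y^{O(1)}/C)$ in
total. Reflect the second block and apply Poisson summation in $s_1,s_2$, as in
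Lemma~\ref{lem:recip}. The pair contributes
\[
 \frac1{4\pi^2}\sum_{|c|>Z}\sum_{h_i,k_i}\frac{\fC}{|c|^3}\iint w_1\overline{w_2}\,
 \Theta\Bigl(\frac{s_1s_2}{2cT}\Bigr)e\Bigl(\frac{k_1s_2-k_2s_1}{2c}\Bigr)ds_1ds_2 .
\]
Here $\Theta(\tau)=\int\chi(u/Y)e^{2iu}e(\tau u)\,du$, which we cut off smoothly
to $|\pi\tau+1|\le1/2$ with a negligible error. The integral is negligible unless
$k_i\ll YS_i/T$. By Lemma~\ref{lem:gauss} and Weil's bound, the terms with
$(A_1,A_2)\ne(0,0)$, in the notation of that lemma, contribute
$O(Y^{O(1)}C^{-1/2})$.

In the remaining terms $k_i\in\{0,-2h_i\}$. When $k_i\ne0$ we may insert the
factor $1-\chi(Zs_i/T)$. By Lemma~\ref{lem:gauss} and partial summation, we may
replace $\sum_c\fC/|c|^3$ by $\zeta(2)^{-1}\int dc/|c|$, with error
$O(Y^{O(1)}/C)$. Now sum over the blocks, and substitute $s_i=T\xi_i$ and
$c=T\xi_1\xi_2/2\tau$. The result is
\[
 \frac1{4\pi^2\zeta(2)}\int\frac{\Theta(\tau)}{|\tau|}
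 \iint_{T|\xi_1\xi_2|>2Z|\tau|}\ell(\xi_1,\tau)\overline{\ell(\xi_2,\tau)}\,
 d\xi_1d\xi_2\,d\tau,
\]
where
\[
 \ell(\xi,\tau)=T\sum_{h\in\Z}w(T\xi,h)
 \Bigl(1+\mathbf 1_{h\ne0}\bigl(1-\chi(Z\xi)\bigr)e(-2\tau h/\xi)\Bigr).
\]
On the domain of integration $|\xi_i|\gg Z/(TX)$, and there
$\int|\ell|\,d\xi\lx1$. Since $\int\bF=0$, comparison of the sum with the
integral gives $\sum_{h\ne0}\bF(\xi h)\ll|\xi|^{-1/2}$. Together with
\eqref{eq:bbounds}, this shows that
\[
 \ell(\xi,\tau)\ll|\xi|^{-1/2}+T^{-2}|\xi|^{-3}\qquad(|\xi|\le1/Z).
\]
So the region where some $|\xi_i|\le1/Z$ contributes $O(Y^{O(1)}Z^{-1/2})$. In
the rest of the domain, the condition on $\xi_1\xi_2$ holds automatically. By
\eqref{eq:w}, the integrand there is independent of $T$ up to
$O(Z^{O(1)}/T)$. Thus the moduli $|c|>Z$ contribute $\fc+O(1/X)$.

\smallskip
\noindent\emph{Step 2: the moduli $|c|\le Z$, at the ends of the range of $s$.}
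The contribution of these moduli to $\cK(w_1,w_2;G_0)$ is trivially
$\ll Z^{O(1)}\|w_1\|_1\|w_2\|_1$. We may assume that $|s_1h_2|,|s_2h_1|\ll ZT$.
Put
\[
 \chi_W(s)=\chi(sW/T)-\chi(s/W),
\]
and consider first the sum weighted by $1-\chi_W(s_1)\chi_W(s_2)$.

If some $|s_i|\ge T/W$, then $|h_1|,|h_2|\le W^3$. Otherwise some
$|s_i|\le2W$. The points with $|s|\le2W$ and $|h|\le T/W^2$ carry $\ell^1$-mass
$\lx W^{-1/2}$, so they may be omitted or included at will. If $|h_i|>T/W^2$, then
$|s_1|,|s_2|\le W^3$. We are left with the two regions $|h_1|,|h_2|\le W^3$ and
$|s_1|,|s_2|\le W^3$, whose intersection contributes $O(W^{O(1)}/T)$.

In the first region, fix $c,h_1,h_2$ and the classes of $s_1,s_2$ modulo $2c$.
With $\xi_i=s_i/T$ we have
\[
 \Phi(u/T)=\tfrac14\xi_1\xi_2u^2+\tfrac12(\xi_1h_2-\xi_2h_1)u+O(W^{O(1)}T^{-2}).
\]
The sum is therefore a Riemann sum in $(\xi_1,\xi_2)$ for a function that is
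independent of $T$. Its singularities are of the type $|\xi_i|^{-1/2}$ described
in \eqref{eq:bbounds}. The sum equals $\fc+O(W^{O(1)}T^{-1/2})$. The second
region is treated in the same way, with the variables $h_i/T$.

\smallskip
\noindent\emph{Step 3: the moduli $|c|\le Z$, in the middle range.}
It remains to treat the sum weighted by $\chi_W(s_1)\chi_W(s_2)$. Put
$\bF_W(\eta)=\sum_{d\le W^{1/4}}F(d^2\eta)$. By \eqref{eq:bbounds}, the functions
$\chi_W(s)w(s,h)$ and $\frac\pi T\chi_W(s)\bF_W(sh/T)$ differ by $\lx W^{-1/4}$
in $\ell^1$. We use the second in place of the first. We may also replace
$\Phi(u/T)$ by $u(s_1h_2-s_2h_1)/2T$, at a cost of $O(Z^{O(1)}W^{-2})$.

Each derivative of the smooth part of the summand with respect to $s_i$ or $h_i$
now gains $Z^{O(1)}W^{-1/2}$. So only the zero frequency survives Poisson
summation in all four variables. The periodic part is
\[
 S(a_1b_1,a_2b_2;|c|)\,e\Bigl(\frac{a_1b_2+b_1a_2}c\Bigr)
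 =\sideset{}{^*}\sum_{x\bmod c}e\Bigl(\frac{x(a_1+\bar xa_2)(b_1+\bar xb_2)}c\Bigr),
\]
which has mean value $\varphi(|c|)/|c|$. Put $\rho=s_1/s_2$ and
$\widehat{\bF}_W(x)=\int\bF_W(\eta)e(-x\eta)\,d\eta$. Integrating over $h_1,h_2$,
we obtain
\[
 \frac14\sum_{0<|c|\le Z}\frac{\varphi(|c|)}{c^2}\iint\Xi(\rho)\chi(u/Y)e^{2iu}\,
 \widehat{\bF}_W\Bigl(\frac u{2c\rho}\Bigr)
 \overline{\widehat{\bF}_W\Bigl(\frac{u\rho}{2c}\Bigr)}\,\frac{du\,d\rho}{|\rho|},
\]
where $\Xi(\rho)=\int_\R\chi_W(\rho s)\chi_W(s)\,ds/|s|$.

The measure $\widehat{\bF}_W(x)\,dx$ is the sum over $d$ of the images of
$\psi(y)\,dy$ under $x=-\pi d^2y^2/2$. In particular $|\rho|^{\pm1}\ll W^{1/4}$,
and in this range $\Xi(\rho)-2\log T$ is independent of $T$. The map
$(u,\rho)\mapsto(x_1,x_2)=(u/2c\rho,\,u\rho/2c)$ is two-to-one, and
$du\,d\rho/|\rho|=|c|\,dx_1dx_2/\sqrt{x_1x_2}$. So the last display equals
\[
 \fc+\frac4\pi\log T\sum_{\substack{1\le c\le Z\\d_1,d_2\le W^{1/4}}}\frac{\varphi(c)}n
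 \iint\psi(y_1)\psi(y_2)\chi\Bigl(\frac{\pi ny_1y_2}Y\Bigr)
 \cos(2\pi ny_1y_2)\frac{dy_1dy_2}{y_1y_2},
\]
where $n=cd_1d_2$. With or without the factor $\chi$, the integral is
$O(n^{-A})$. We may therefore drop this factor and the restrictions on
$c,d_1,d_2$. Twice the integral then equals
\[
 \frac1{2\pi i}\int_{(2)}2\Gamma(z)\cos(\pi z/2)(2\pi n)^{-z}\tp(-z)^2dz .
\]
Finally, $\sum_{c,d_1,d_2}\varphi(c)n^{-1-z}=\zeta(z)\zeta(1+z)$ and
$2\Gamma(z)\cos(\pi z/2)(2\pi)^{-z}\zeta(z)=\zeta(1-z)$. The coefficient of
$\log T$ is thus $\frac2\pi I(\tp(-z)^2)$.
\end{proof}

The points with $ab=0$ are included in $\cK$ but are not allowed in
Lemma~\ref{lem:kuz}. The next lemma shows that they do not matter.

\begin{lem}\label{lem:axes}
The terms of $\cK(w,w;G)$ with $a_1b_1a_2b_2=0$ contribute $\lx\Delta^{-1/2}$.
\end{lem}

\begin{proof}
The four cases are alike, so suppose that $a_1=0$. Then $0<|b_1|\lx T^{1/2}$ and
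$w(s_1,h_1)\ll T^{-1/2}/|b_1|$. The integral $\int G(v)e(b_1a_2e^{-v}/c)\,dv$ is
negligible unless
\[
 \pi b_1a_2=cT\bigl(1+O(1/\Delta)\bigr).
\]
In that case it is $O(T^{1/2})$, by the second derivative test.

If $b_2=0$, then $|c|\lx1$, and the total is $\lx T^{-1/2}$. Suppose that
$b_2\ne0$. For $|b_1|>\Delta^{1/2}$, the sum of $1/|b_1|$ over the admissible
$b_1$ is $O(\Delta^{-1/2})$, and $\sum_c|S(0,a_2b_2;|c|)|/|c|\lx1$. For
$|b_1|\le\Delta^{1/2}$, there are $\lx\Delta^{1/2}$ values of $c$. For each of
them, $a_2$ lies in an interval of relative length $O(1/\Delta)$, with
$|a_2|\gg T\Delta^{-1/2}\ge\Delta$. The $\ell^1$-mass of $w$ on this set is
$\lx1/\Delta$. Both ranges therefore contribute $\lx\Delta^{-1/2}$.
\end{proof}

\subsection{The continuous spectrum}
The next proof follows Young's treatment of Eisenstein series on the vertical
geodesic \cite{Young}.

\begin{lem}\label{lem:eis}
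The continuous spectrum contributes $\fc+O(T^\eps/X)$ to $\cV(w,w;G)$.
\end{lem}

\begin{proof}
We show that, for $|t-T|\le\Delta T^\eps$,
\begin{equation}\label{eq:St}
 \cS_t(w)=\fc\,|\zeta(1+2it)|^2+O(T^\eps/X),
\end{equation}
with $\fc$ independent of $t$. This suffices. Indeed, $\cS_t(w)$ and
$\zeta(1+2it)^{\pm1}$ are $O(T^\eps)$. Moreover, the approximation
$\zeta(1+2it)=\sum_{n\le T}n^{-1-2it}+O(1/T)$ gives
\[
 \frac1\Delta\int_{T/2}^{2T}\Omega\Bigl(\frac{t-T}\Delta\Bigr)|\zeta(1+2it)|^2dt
 =\zeta(2)+O(T^\eps/\Delta).
\]

The terms of $\cS_t(w)$ with $|a|=|b|$ sum to
$\frac{4\pi}T\sum_a\tau_{it}(a^2)\bb_0(2a/T)$. The associated Dirichlet series is
$\zeta(z)\zeta(z+2it)\zeta(z-2it)/\zeta(2z)$. Moving the contour to $\Re z=1/2$
and using Weyl's bound gives an expression of the form \eqref{eq:St}.

By the Hecke relation, the other terms sum to
\[
 \frac{4\pi}T\sum_{m\ne n}\tau_{it}(m)\tau_{it}(n)(n/m)^{it}\beta(\xi,\eta),
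 \qquad\xi=\frac{\sqrt{2(m^2+n^2)}}T,\quad\eta=\frac{n^2-m^2}T .
\]
We split this sum by $1=(1-\chi(X\xi))+\chi(X\xi)$.

In the first part, $m\gg T/X$ and $h=n-m\lx1$. Young's formula for the shifted
divisor sum \cite{Young} contains the following special case. Let $g$ be
supported on $T/X\ll x\ll T$, with $g^{(k)}\ll(X^{O(1)}/T)^k$, and let
$0<|h|\lx1$. Then
\[
 \sum_m\tau_{it}(m)\tau_{it}(m+h)g(m)
 =\frac{|\zeta(1+2it)|^2}{\zeta(2)}\sigma_{-1}(|h|)\sum_\pm
 \int\Bigl(1+\frac hx\Bigr)^{\pm it}g(x)\,dx+O(X^{O(1)}T^{11/12}).
\]
After the substitution $x\mapsto Tx$, we see that this part has the form
\eqref{eq:St}.

In the second part we restore the terms with $m=n$, at a cost of $O(T^\eps/X)$.
Decompose the weight $T^{-1}\beta(\xi,\eta)\chi(X\xi)$ smoothly according to
$\sqrt{m^2+n^2}\asymp S\ll T/X$, and put $R=1+S^2/T$. For
$1/2\le\Re z_i\le2$, the double Mellin transform of one piece is
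\[
 \ll(TR)^{-1}S^{\Re(z_1+z_2)}(1+|z_1+z_2|)^{-A}(1+|z_1|/R)^{-A}.
\]
The Dirichlet series is $\zeta(z_1)\zeta(z_1+2it)\zeta(z_2)\zeta(z_2-2it)$. Move
both contours to $\Re z_i=1/2$. The poles at $1\pm2it$ are negligible. For the
new integral we use H\"older's inequality, the fourth moment of $\zeta$, and
Iwaniec's bound \cite{Iw4}
\[
 \int_{|r-2t|\le R}|\zeta(\tfrac12+ir)|^4dr\ll(R+T^{2/3})T^\eps .
\]
This shows that the integral is $\ll T^{-1/2+\eps}(R+T^{2/3})^{1/2}\ll T^\eps/X$.
The terms with a single residue are $O(T^{-1/12+\eps})$, by Weyl's bound. The
double residues add up to $|\zeta(1+2it)|^2$ times
\[
 2\pi\int_0^\infty\chi(X\xi)\int_{|\eta|<T\xi^2/2}
 \frac{\beta(\xi,\eta)\,d\eta}{\sqrt{1-4\eta^2/(T\xi^2)^2}}\,\frac{d\xi}\xi .
\]
Write $\beta=F+(\beta-F)$. For $F$, the inner integral is a function of
$x=T\xi^2$ alone, and it is $O(\min(x,x^{-2}))$ because $\int F=0$. For
$\beta-F\ll\xi^2(1+|\eta|)^{-A}$, we may remove the square root and the condition
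on $\eta$, with error $O(1/T)$. So the last display is $\fc+O(1/X)$, and
\eqref{eq:St} follows.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\Delta=T^{1/5+\eps}$. We claim that every block $w_1$ satisfies
\begin{equation}\label{eq:block}
 \frac1\Delta\sum_{|t_j-T|\le\Delta}L_j^{-1}|\cS_j(w_1)|^2\lx1 .
\end{equation}
Reflection changes $\cS_j$ only by a sign, so we may assume that $H\le S$. If
$S^2\le X^3T\Delta$, then \eqref{eq:block} follows from Lemma~\ref{lem:sieve}.
Otherwise put $V_0=X^3T/S^2$. Then
\[
 X/T\ll V_0<1/\Delta,\qquad H/S\le4V_0/X^2 .
\]
In particular, $w_1$ vanishes when $ab=0$.

Take $G(v)=Te^{2iTv}\phi(\Delta v)$ with $\phi\in C_c^\infty(\R)$, chosen so that
$\widehat G\ge0$ on $\R$ and $\widehat G(t)\gg T/\Delta$ for $|t-T|\le\Delta$. It
suffices to show that $\cV(w_1,w_1;G)\lx1$. Write $G$ as the sum of
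$G'(v)=G(v)\chi(v/V_0)$ and $O(\log T)$ functions $G_V$ with
$V_0\ll V\ll1/\Delta$.

We have $\widehat{G'}(t)\ll TV_0(1+V_0|t-T|)^{-A}$. By Lemma~\ref{lem:sieve} with
$N=X^{1/2}/V_0$, the cusp forms contribute $\lx V_0(N+S^2/T)\lx1$ to
$\cV(w_1,w_1;G')$. The Eisenstein series contribute $\lx\|w_1\|_1^2\lx1$. For
the other pieces, Lemmas~\ref{lem:kuz} and~\ref{lem:farey} give
\[
 \cV(w_1,w_1;G_V)\lx T\|w_1\|_2^2+T^{1/2}V^{5/2}\lx1 .
\]
This proves \eqref{eq:block}.

Sum over the blocks of $w$, apply Lemma~\ref{lem:reduce}, and take $\kappa$ small
in terms of $\eps$. The variance over $|t_j-T|\le\Delta$ is then
$O(\Delta T^\eps)$. The interval $(T,T+U]$ is covered by $O(1+U/\Delta)$ windows
of this kind, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Fix $\theta_1,\theta_2$ with $1/3<\theta_1<\theta_2<\min(\theta,3/8)$. Let
$T^{\theta_1}\le\Delta\le T^{3/8}$, and let $G$ and $G_0$ be as in
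Section~\ref{sec:main}. The difference $G-G_0$ is a sum of $O(\log T)$ functions
$G_V$ with $Y/T\ll V\ll1/\Delta$.

Fix one such $V$ and a pair of blocks. If $H_i\le10^{-3}VS_i$ for both $i$, then
Lemma~\ref{lem:farey} applies. If $S_i\le10^{-3}VH_i$ for both $i$, then it
applies after reflecting both blocks. In every other case we reflect both blocks,
if necessary, so that $H_1/S_1\le H_2/S_2$. Then $H_2/S_2$ and $S_1/H_1$ both
exceed $10^{-3}V$, and Lemma~\ref{lem:recip} applies. Hence
\[
 \cK(w,w;G-G_0)\lx T^{1/2}\Delta^{-3/2}+Y^{-1/2}.
\]
This is $O(1/X)$ if we first take the exponent in $Y=X^{A_1}$ large, and then
take $\kappa$ small in terms of $\theta_1$.

The substitution $z\mapsto-z$ and the residue at $z=0$ give
\[
 I\bigl(\tp(-z)^2\bigr)-I\bigl(\tp(z)^2\bigr)=2\tp(0)\tp'(0).
\]
Therefore $c_1'+\frac2\pi I(\tp(-z)^2)=c_1$. By Lemma~\ref{lem:kuz} and
Lemmas~\ref{lem:diag}--\ref{lem:eis},
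\[
 \sum_j\frac{\widehat G(t_j)}{t_jL_j}|\cS_j(w)|^2
 =c_2\log^2T+c_1\log T+\fc(X)+O(T^\eps/X).
\]
The terms with $|t_j-T|>\Delta T^\eps$ are negligible. Lemma~\ref{lem:reduce},
Theorem~\ref{thm:A} and Cauchy's inequality now yield
\begin{equation}\label{eq:smooth}
 \frac1\Delta\sum_{j\ {\rm even}}\Omega\Bigl(\frac{t_j-T}\Delta\Bigr)
 L_j|\mu_j(\psi)-M(\psi)|^2=c_2\log^2T+c_1\log T+\fc(X)+O(X^{-1/3}).
\end{equation}

The left-hand side does not depend on $X$. Given a large $X$ and
$X\le X'\le2X$, both values are admissible for $T=(2X)^{1/\kappa}$. Hence
$\fc(X)-\fc(X')\ll X^{-1/3}$. It follows that $\fc(X)$ tends to a limit $c_0$,
and that $\fc(X)=c_0+O(X^{-1/3})$. Taking $X=T^\kappa$, we obtain
\eqref{eq:smooth} with the constant $c_0$ and the error term $O(T^{-\kappa/3})$.

Finally, take $\Delta=T^{\theta_2}$, and integrate \eqref{eq:smooth} as the centre
of the window runs over $[T,T+U]$. The weight attached to $t_j$ becomes
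\[
 \mathbf 1_{(T,T+U]}(t_j)+O\bigl((1+|t_j-T|/\Delta)^{-A}+(1+|t_j-T-U|/\Delta)^{-A}\bigr).
\]
By Theorem~\ref{thm:A}, the error term here contributes $O(T^{\theta_2+\eps})$.
This proves the asymptotic formula for any
$\delta<\min(\kappa/3,\,\theta-\theta_2)$. Its case $U=T$ shows that $c_0$
depends only on $\psi$.
\end{proof}

\end{document}
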